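# Disconnected stability spaces of local Calabi–Yau 3-folds from twin spherical objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the space of Bridgeland stability conditions of a three-dimensional non-commutative crepant resolution can have infinitely many connected components. This happens for $\mathbb C^3/G$ with $G\subset SL(3,\mathbb C)$ of order 36, which is the anticanonical cone over an orbifold del Pezzo surface, and for an infinite family of quotients of toric singularities. As a consequence, tilting does not connect the finite length hearts of these Calabi–Yau categories. The proof for $\mathbb C^3/G$ relies on transporting stability conditions to the generic fiber of a deformation of the potential, where the principal component is fixed pointwise by a Galois group.

**Contents.** 1. Introduction. 2. Stability conditions, tilting, and spherical twists. 3. Deformations of potentials and stability conditions. 4. The tetrahedral quotient singularity. 5. Quotients of toric singularities.

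## 1. Introduction

### 1.1. Motivation and main result

Let $R$ be a positively graded three-dimensional normal Gorenstein algebra over $\mathbb C$, and let $\Lambda$ be a non-commutative crepant resolution (NCCR) of $R$ in the sense of [VdB]. We denote by $D(\Lambda)$ the bounded derived category of complexes of $\Lambda$-modules whose cohomology has finite length and is supported at the vertex of $\operatorname{Spec}R$. It is a $CY_3$ category. Its standard heart $\mathcal A$ singles out a connected component $\operatorname{Stab}^\dagger(\Lambda)$ of the space $\operatorname{Stab}(\Lambda)$ of stability conditions, called the *principal component*.

When $R$ is the anticanonical ring of a del Pezzo surface, NCCRs come from geometric helices [BS, NvdB]. Bousseau [Bou] and Nordskova–Van den Bergh [NvdB] proved that they are all related by tilting. Tilting is also the way one passes from one heart to the next inside $\operatorname{Stab}(\Lambda)$. These results thus support the following expectations about the derived category itself:

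- (i) the space $\operatorname{Stab}(\Lambda)$ is connected;
- (ii) every finite length heart of $D(\Lambda)$ is obtained from $\mathcal A$ by tilting;
- (iii) every autoequivalence preserves $\operatorname{Stab}^\dagger(\Lambda)$, and so is a monodromy of stability conditions.

Connectedness is known for surface singularities of type $A$ [IUU] and for flops of an irreducible curve [Sh]. The main result of this paper shows that all three expectations fail in general, already for the McKay correspondence.

We consider two kinds of singularities. Let $A_4\subset SL(3,\mathbb C)$ be generated by $\operatorname{diag}(1,-1,-1)$ and the cyclic permutation of the coordinates, and let $\mu_3$ be the center of $SL(3,\mathbb C)$. We set
$$G:=A_4\times\mu_3,\qquad R_G:=\mathbb C[x_1,x_2,x_3]^G .$$
Then $R_G$ is the anticanonical ring of the orbifold del Pezzo surface $\mathcal Z=[\mathbb P^2/A_4]$. The bundles $\rho\otimes\mathcal O(j)$, for $\rho$ irreducible and $j\in\mathbb Z$, form a geometric helix on $\mathcal Z$.

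For $n\geq1$, we also set
$$R_n:=\mathbb C[t,\;t^nx^{\pm1},\;ty^{\pm1}]^H,$$
where $H\simeq(\mathbb Z/2)^2$ is generated by
$$g_1(x,y,t)=(x^{-1},y,-t),\qquad g_2(x,y,t)=(-x,y^{-1},-t).\tag{1}$$

**Theorem 1.1.** *Let $R=R_G$, or $R=R_n$ with $n\geq 1$. There exist an NCCR $\Lambda$ of $R$ and a spherical object $S\in D(\Lambda)$, with spherical twist $T_S$, such that the connected components*
$$T_S^N\big(\operatorname{Stab}^\dagger(\Lambda)\big),\qquad N\in\mathbb Z,$$
*are pairwise distinct. In particular, $\operatorname{Stab}(\Lambda)$ has infinitely many connected components.*

Theorem 1.1 is the union of Theorems 4.3 and 5.4 in the main body. For $R_G$, one takes $\Lambda=\mathbb C[x_1,x_2,x_3]\rtimes G$. By [BKR], the theorem then applies to the category of complexes on $G\text{-Hilb}(\mathbb C^3)$ supported on the central fiber. In this case $S$ is even stable for some stability conditions in the principal component.

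**Corollary 1.2.** *In the situation of Theorem 1.1, no two of the hearts $T_S^N(\mathcal A)$ are related by a sequence of tilts through finite length hearts. Moreover, the stabilizer of $\operatorname{Stab}^\dagger(\Lambda)$ has infinite index in $\operatorname{Aut}D(\Lambda)$.*

Corollary 1.2 allows tilts at arbitrary torsion pairs. It therefore covers quiver mutations, mutations of NCCRs, and equivalences given by any two-term tilting complex.

Our method also shows that the constructibility of exceptional objects on del Pezzo surfaces [KO] does not extend to orbifolds.

**Theorem 1.3.** *There is an exceptional object on $\mathcal Z=[\mathbb P^2/A_4]$ that belongs to no exceptional collection obtained by mutations and shifts from $(\rho\otimes\mathcal O(j))_{\rho,\,0\le j\le2}$.*

The singularities in Theorem 1.1 are not isolated. We do not decide whether (i)–(iii) hold for cones over smooth del Pezzo surfaces.

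### 1.2. Structure of the proof

In each example we find two non-isomorphic spherical objects $S$ and $S'$ that the principal component cannot separate. We call them *twins*. A power of $T_S$ does separate their phases, by Lemma 2.2, and so it cannot preserve the principal component.

For $R_n$, the twins are exchanged by an automorphism acting trivially on the Grothendieck group. Such an automorphism fixes the principal component pointwise.

For $R_G$, the visible symmetry exchanging the twins comes from $S_4\supset A_4$. It permutes the characters of $A_4$ non-trivially, so the same argument does not apply. Instead, we deform the potential of the McKay quiver so that the twins become Galois conjugate. Theorem 3.3 shows that every stability condition on the special fiber induces one on the geometric generic fiber, in a continuous way. Theorem 3.4 deduces that those induced from the principal component are Galois invariant. These two results hold for every quiver with homogeneous potential.

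The paper is organized as follows. In §2, we collect what we need about tilts and twists. In §3, we prove the results on deformations of potentials. We treat $R_G$ and prove Theorem 1.3 in §4, and we treat $R_n$ in §5.

### 1.3. Related works

**1.3.1. Stability spaces of local Calabi–Yau 3-folds.** The principal component for local $\mathbb P^2$ was described by Bridgeland [Br1] and Bayer–Macrì [BM]. Hara–Hirano [HH] study the region swept out by mutations for NCCRs of isolated singularities. For K3 surfaces, Ouchi [Ou] proved that autoequivalences act transitively on the components. Proofs that the principal component is contractible, and preserved by all autoequivalences, are announced in [FLL, Ou]. Theorem 1.1 shows that the analogue of this preservation statement is false for local Calabi–Yau 3-folds.

**1.3.2. Disconnected stability spaces.** Nordskova [No] found smooth projective varieties with disconnected stability space; see also [OY]. The idea of detecting components by an autoequivalence acting trivially on one of them appears in [No], and §5 uses it. A hidden involution also underlies the counterexample of Chang–Haiden–Schroll [CHS] to the transitivity of mutations. The twins of §4 are representations of Bondal's quiver, which Kuznetsov [Ku] used to disprove the Jordan–Hölder property for semi-orthogonal decompositions.

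**1.3.3. Stability conditions in families.** The proof of Proposition 3.2 adapts the elementary modifications of Langton [La]. Their use in derived categories is developed in [AP, BLMNPS], where one starts with t-structures or stability conditions on the whole family. Here only the special fiber is given a stability condition. Lemma 3.1 uses Polishchuk's method of inducing t-structures [Po].

## 2. Stability conditions, tilting, and spherical twists

This section fixes notation and proves two elementary lemmas. The first reduces Corollary 1.2 to Theorem 1.1. The second describes how a spherical twist separates phases.

### 2.1. Stability conditions

Let $D$ be an algebraic $CY_3$ category with a finite length heart $\mathcal A$ having finitely many simple objects. Stability conditions $\sigma=(Z,\mathcal P)$ are as in [Br2], and are required to satisfy the support property with respect to $K(D)$. We write $\phi^+_\sigma(E)$ and $\phi^-_\sigma(E)$ for the largest and smallest phases of the Harder–Narasimhan (HN) factors of $E$. The mass $m_\sigma(E)$ is the sum of $|Z|$ over these factors.

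Let $\sigma_0$ be the stability condition with $\mathcal P(1/2)=\mathcal A$ and $Z=\sqrt{-1}\cdot\text{length}$. The principal component $\operatorname{Stab}^\dagger$ is the component of $\sigma_0$. The distance between slicings is
$$d(\mathcal P,\mathcal P')=\inf\{\epsilon\mid \mathcal P(\phi)\subset\mathcal P'([\phi-\epsilon,\phi+\epsilon])\text{ for all }\phi\}.$$

We use three standard facts.

- **(S1)** On any triangulated category, two stability conditions with the same central charge and with $d<1$ are equal [Br2, Lemma 6.4].
- **(S2)** For an exact triangle $A\to E\to B$, one has $m_\sigma(E)\le m_\sigma(A)+m_\sigma(B)$ [Ik, Proposition 3.3].
- **(S3)** For objects of bounded mass, there are finitely many possible lists of classes of HN factors. This follows from the support property.

### 2.2. Tilting

For a finite length heart $\mathcal B$, the stability conditions with $\mathcal P((0,1])=\mathcal B$ form a non-empty connected set. So $\mathcal B$ determines a connected component. A heart $\mathcal B'$ is a *tilt* of $\mathcal B$ if $\mathcal B'=\langle\mathcal F[1],\mathcal T\rangle$ for a torsion pair $(\mathcal T,\mathcal F)$ in $\mathcal B$.

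**Lemma 2.1.** *If $\mathcal B$ and $\mathcal B'$ are finite length hearts and $\mathcal B'$ is a tilt of $\mathcal B$, then they determine the same component.*

*Proof.* Let $\ell,\ell':K(D)\to\mathbb Z$ be the length functions of $\mathcal B$ and $\mathcal B'$. Consider the stability condition with $Z=\ell+\sqrt{-1}\,\ell'$ and $\mathcal P((-1/2,1/2))=\mathcal B$. Rotating it shows that it lies in the component of $\mathcal B$.

The function $\ell'$ is positive on the non-zero objects of $\mathcal T$, which is closed under quotients. Hence $\mathcal T\subset\mathcal P((0,1/2))$. Dually, $\mathcal F\subset\mathcal P((-1/2,0))$. So $\mathcal B'$ is contained in the heart $\mathcal P((0,1])$, and is equal to it. ∎

The heart $T_S^N(\mathcal A)$ determines the component $T_S^N(\operatorname{Stab}^\dagger)$. Thus Corollary 1.2 follows from Theorem 1.1 and Lemma 2.1.

### 2.3. Spherical twists

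Let $S\in D$ be spherical. The twist $T_S$ is an autoequivalence [ST]. It satisfies $T_S^{-1}S=S[2]$, and for every $E$ there is an exact triangle
$$T_S^{-1}E\to E\to \operatorname{RHom}(E,S)^\star\otimes S.\tag{2}$$
We set $\sigma_N:=T_S^N(\sigma_0)$. The phases of $E$ for $\sigma_N$ are the phases of $T_S^{-N}E$ for $\sigma_0$.

**Lemma 2.2.** *Let $S'$ be a non-zero object such that $\operatorname{Hom}^k(S,S')=0$ for $k\le0$, and $\phi^+_{\sigma_0}(S')\le\phi^+_{\sigma_0}(S)$. Then, for every $N\ge1$,*
$$\phi^+_{\sigma_N}(S')\le\phi^+_{\sigma_N}(S)-1.$$

*Proof.* We have $\phi^+_{\sigma_N}(S)=\phi^+_{\sigma_0}(S)+2N$. By Serre duality, $\operatorname{Hom}^k(S',S)=0$ for $k\ge3$. Apply $T_S^{-j}$, for $0\le j<N$, to the triangle (2) with $E=S'$. This shows that $T_S^{-N}S'$ is an iterated extension of $S'$ and of objects $S[k-1+2j]$ with $k\le2$ and $j\le N-1$. All their $\sigma_0$-phases are at most $\phi^+_{\sigma_0}(S)+2N-1$. ∎

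To show that the components $T_S^N(\operatorname{Stab}^\dagger)$ are pairwise distinct, it suffices to show that $\sigma_N\notin\operatorname{Stab}^\dagger$ for all $N\ge1$.

## 3. Deformations of potentials and stability conditions

In this section, we transport stability conditions from the special fiber of a family of potentials to its geometric generic fiber. The outcome, Corollary 3.5, is a constraint satisfied by every point of the principal component.

### 3.1. Ginzburg algebras and graded modules

Let $Q$ be a finite quiver and $k$ a commutative $\mathbb C$-algebra. Let $W$ be a $k$-linear combination of cycles of a fixed length $w\ge3$. Paths are composed from right to left.

The Ginzburg dg algebra $\Gamma(W)$ is the path algebra over $k$ on:

- the arrows $b$ of $Q$, in cohomological degree $0$;
- opposite arrows $b^*$, in degree $-1$;
- a loop $t_i$ at each vertex, in degree $-2$.

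The differential is given by $db^*=\partial_bW$ and $dt_i=e_i\sum_b[b,b^*]e_i$. We give $b,b^*,t_i$ the *weights* $1,w-1,w$. The word "graded" always refers to weights.

For $k=\mathbb C$, let $D(W)$ be the triangulated subcategory of $D(\Gamma(W))$ generated by the vertex simples. It is a $CY_3$ category of compact objects. Its heart $\mathcal A$ consists of the finite-dimensional nilpotent modules over the Jacobian algebra [Ke].

When $k$ is a field or a discrete valuation ring, let $D^{\rm gr}(W)$ be the derived category of graded dg modules whose total cohomology is finitely generated over $k$. Over a field, filtering by weight shows that it is generated by the weight shifts of the vertex simples.

Since $\Gamma(W)$ is a path algebra on finitely many generators, it has a finite semi-free bimodule resolution. Therefore, for $E,F\in D^{\rm gr}(W)$, the complex $\operatorname{RHom}(E,F)$ is perfect over $k$ and commutes with base change. For $k=\mathbb C$, it is a direct summand of the ungraded $\operatorname{RHom}$.

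Phases and masses of graded objects are computed after forgetting the grading.

**Lemma 3.1.** *Let $k=\mathbb C$, let $(Z,\mathcal P)$ be a stability condition on $D(W)$, and let $\phi\in\mathbb R$. Every $E\in D^{\rm gr}(W)$ fits into an exact triangle $A\to E\to B$ of $D^{\rm gr}(W)$ with $A\in\mathcal P(\ge\phi)$ and $B\in\mathcal P(<\phi)$.*

*Proof.* Write $\Gamma=\Gamma(W)$. Let $\Gamma'=\Gamma[\nabla]$ be obtained by adjoining a closed element $\nabla$ of degree $0$, with $\nabla c-c\nabla=lc$ for $c$ of weight $l$. We view $E$ as a $\Gamma'$-module on which $\nabla$ acts by the weight.

Let $\mathcal U\subset D(\Gamma)$ be the closure of $\mathcal P(\ge\phi)$ under direct sums, extensions and positive shifts. Let $\mathcal U'\subset D(\Gamma')$ be the same closure of the objects $\Gamma'\otimes_\Gamma F$ with $F\in\mathcal P(\ge\phi)$. Being generated by compact objects, both are aisles of t-structures [AJS].

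By adjunction, restriction to $\Gamma$ sends $\mathcal U'^\perp$ to $\mathcal U^\perp$. The powers of $\nabla$ define an exhaustive filtration of the $\Gamma$-module $\Gamma'\otimes_\Gamma F$ with all quotients equal to $F$. So restriction also sends $\mathcal U'$ to $\mathcal U$. Since $\mathcal P(<\phi)\subset\mathcal U^\perp$, the truncation triangle $A'\to E\to B'$ for $\mathcal U'$ restricts to the HN truncation of $E$ at $\phi$.

For a dg $\Gamma'$-module $M$ and $\lambda\in\mathbb C$, let $M_\lambda$ be the localization of the $\mathbb C[\nabla]$-module $M$ at the ideal $(\nabla-\lambda)$. An element of weight $l$ maps $M_\lambda$ to $M_{\lambda+l}$. Hence $\operatorname{gr}M:=\bigoplus_{\lambda\in\mathbb Z}M_\lambda$ is an exact functor to graded dg modules, and $\operatorname{gr}E=E$.

If $M$ has finite-dimensional cohomology, the maps
$$M\longrightarrow\prod_{\lambda\in\mathbb C}M_\lambda\longleftarrow\bigoplus_{\lambda\in\mathbb C}M_\lambda$$
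are quasi-isomorphisms of $\Gamma$-modules. So $\operatorname{gr}M$ is a direct summand of $M$ in $D(\Gamma)$. We can thus take $A=\operatorname{gr}A'$ and $B=\operatorname{gr}B'$. ∎

### 3.2. From the special fiber to the generic fiber

Let $\Omega=\bigcup_{r}\mathbb C((s^{1/r}))$ be the field of Puiseux series, which is algebraically closed. Fix a homogeneous potential $W_s$ with coefficients in $\mathbb C[[s]]$, and let $W_0$ be its reduction. We write $D_\Omega$ for the category $D^{\rm gr}(W_s)$ over $\Omega$.

A *model* is an object $E$ of $D^{\rm gr}(W_s)$ over one of the rings $\mathbb C[[s^{1/r}]]$. It has a derived special fiber $E_0\in D^{\rm gr}(W_0)$ and a generic fiber $E_\Omega\in D_\Omega$. These have the same class in $\mathbb Z^{Q_0}$. By base change, any two models satisfy
$$\operatorname{Hom}(E_0,F_0)=0\ \Longrightarrow\ \operatorname{Hom}(E_\Omega,F_\Omega)=0.\tag{3}$$

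Every object of $D_\Omega$ has a model. Indeed, this holds for the vertex simples. Moreover, a morphism $E_\Omega\to F_\Omega$ extends to the models after enlarging $r$ and multiplying by a power of $s$, so its cone has a model too.

Let $\sigma=(Z,\mathcal P)$ be a stability condition on $D(W_0)$. We define $\mathcal P_\Omega(\phi)\subset D_\Omega$ to consist of the objects admitting a model $E$ with $E_0\in\mathcal P(\phi)$.

**Proposition 3.2.** *Let $E$ be a model with $E_0\in\mathcal P([a,b])$. Then $E_\Omega$ has a finite filtration with factors in $\mathcal P_\Omega(\phi_1),\dots,\mathcal P_\Omega(\phi_q)$, where $b\ge\phi_1>\dots>\phi_q\ge a$.*

*Proof.* We may assume $E_\Omega\neq0$. Write $\mathcal O$ for the ring of definition of $E$ and $\varpi$ for its uniformizer. The set of masses is well-ordered by (S3), and we argue by induction on $m_\sigma(E_0)$.

*Step 1: a minimal model.* Consider all models over $\mathcal O$ with generic fiber $E_\Omega$ whose special fiber lies in $\mathcal P([a,b])$ and has mass at most $m_\sigma(E_0)$. To each of them attach the pair $(\phi,|Z(A)|)$, where $A$ is the top HN factor of the special fiber and $\phi$ is its phase. By (S3), only finitely many pairs occur. We replace $E$ by a model whose pair is lexicographically minimal. Let $A\to E_0\to B$ be the graded triangle of Lemma 3.1, with $B\in\mathcal P(<\phi)$.

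*Step 2: elementary modification.* Represent $E$ by a cofibrant graded dg module, which is in particular flat over $\mathcal O$. After adding a contractible summand, the map $E\to E_0\to B$ is a surjection of graded dg modules. Let $E^{1}$ be its kernel. This is a model with the same generic fiber. The exact sequence
$$0\to\varpi E/\varpi E^{1}\to E^{1}/\varpi E^{1}\to E^{1}/\varpi E\to0$$
gives an exact triangle
$$B\to E^{1}_0\to A,\tag{4}$$
and the map $E^1_0\to E_0$ is the composition $E^1_0\to A\to E_0$. By (4) and (S2), the model $E^1$ is among those considered in Step 1, and $E^1_0\in\mathcal P(\le\phi)$.

Let $A^1\to E_0^1$ be the HN factor of phase $\phi$, possibly zero. Let $K$ be the kernel of $A^1\to A$ in the abelian category $\mathcal P(\phi)$. By (4), the map $K\to E^1_0$ factors through $B$, so it vanishes. The map $\operatorname{Hom}(K,A^1)\to\operatorname{Hom}(K,E^1_0)$ is injective, so $K=0$. Thus $A^1$ is a subobject of $A$, and minimality forces $A^1\to A$ to be an isomorphism. In particular, $E^1$ is again minimal.

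*Step 3: passage to the limit.* Iterating Step 2 gives a tower $\cdots\to E^2\to E^1\to E^0=E$. Each map $E_0^{j+1}\to E^j_0$ factors through the top HN factor $A^j$ of $E_0^j$, and the induced maps $A^{j+1}\to A^j$ are isomorphisms. Hence $\operatorname{holim}E^j_0\simeq A$.

Set $\widehat A:=\operatorname{holim}E^j$, computed weight by weight. On underlying complexes, the special fiber is the cone of $\varpi$, so it commutes with homotopy limits. Therefore $\widehat A\to E$ reduces to $A\to E_0$.

Each weight component of $\widehat A$ is derived $\varpi$-complete, being a limit of such complexes. Its reduction has finite-dimensional cohomology, which is zero for all but finitely many weights. By the derived Nakayama lemma, the total cohomology of $\widehat A$ is finitely generated over $\mathcal O$. So $\widehat A$ is a model, and $\widehat A_\Omega\in\mathcal P_\Omega(\phi)$.

The cone of $\widehat A\to E$ is a model with special fiber $B$. The object $B$ has smaller mass than $E_0$ and has phases in $[a,\phi)$. We conclude by induction. ∎

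**Theorem 3.3.** *For every stability condition $\sigma=(Z,\mathcal P)$ on $D(W_0)$, the pair $\sigma_\Omega=(Z,\mathcal P_\Omega)$ is a stability condition on $D_\Omega$, with the support property with respect to $\mathbb Z^{Q_0}$. For any two stability conditions on $D(W_0)$, we have*
$$d(\mathcal P_\Omega,\mathcal P'_\Omega)\le d(\mathcal P,\mathcal P').$$

*Proof.* A non-zero object of $\mathcal P_\Omega(\phi)$ has the class of a non-zero object of $\mathcal P(\phi)$. This gives the compatibility with $Z$ and the support property. By (3), there are no non-zero morphisms from a larger phase to a smaller one. Proposition 3.2 gives HN filtrations.

If $\mathcal P(\phi)\subset\mathcal P'([\phi-\epsilon,\phi+\epsilon])$, then Proposition 3.2 applied to $\mathcal P'$ gives $\mathcal P_\Omega(\phi)\subset\mathcal P'_\Omega([\phi-\epsilon,\phi+\epsilon])$. This proves the inequality. ∎

### 3.3. Galois invariance of the principal component

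Let $\gamma$ be a field automorphism of $\Omega$ fixing $\mathbb C$ and the coefficients of $W_s$. We do not assume that $\gamma$ preserves the valuation. Base change along $\gamma$ is an exact autoequivalence of $D_\Omega$, which preserves classes in $\mathbb Z^{Q_0}$. On a quiver representation, it applies $\gamma$ to the matrix entries.

**Theorem 3.4.** *For every $\sigma\in\operatorname{Stab}^\dagger(D(W_0))$, we have $\gamma(\sigma_\Omega)=\sigma_\Omega$.*

*Proof.* Assume that $\sigma_\Omega$ is fixed by $\gamma$, and let $\sigma'$ satisfy $d(\mathcal P,\mathcal P')<1/2$. By Theorem 3.3, both $\mathcal P'_\Omega$ and $\gamma\mathcal P'_\Omega$ are at distance less than $1/2$ from $\mathcal P_\Omega$. They have the same central charge, so they coincide by (S1). Hence the property of being fixed by $\gamma$ is locally constant in $\sigma$.

It remains to check it for $\sigma_0$. If $E_0$ has cohomology only in degree zero, then so does $E_\Omega$. Thus the heart $\mathcal P_\Omega(1/2)$ of $(\sigma_0)_\Omega$ is contained in the standard heart of $D_\Omega$, and so is equal to it. This heart is preserved by $\gamma$. ∎

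**Corollary 3.5.** *Let $M$ and $M'$ be models with $\gamma(M_\Omega)\simeq M'_\Omega\neq0$. Then*
$$\phi^-_\sigma(M_0)\le\phi^+_\sigma(M'_0)\qquad\text{for every }\sigma\in\operatorname{Stab}^\dagger(D(W_0)).$$

*Proof.* By Theorem 3.4, $M_\Omega$ and $M'_\Omega$ have the same HN phases for $\sigma_\Omega$. By Proposition 3.2, these phases are at least $\phi^-_\sigma(M_0)$ and at most $\phi^+_\sigma(M'_0)$. ∎

## 4. The tetrahedral quotient singularity

In this section, we exhibit the twins for $G=A_4\times\mu_3$, together with a deformation of the potential for which they are Galois conjugate. We then prove Theorem 1.1 for $R_G$, and Theorem 1.3.

### 4.1. The McKay quiver

Let $V$ be the span of $x_1,x_2,x_3$, and let $\Lambda=\mathbb C[x_1,x_2,x_3]\rtimes G$. This is an NCCR of $R_G$ [VdB]. It is Morita equivalent to the Jacobian algebra of the McKay quiver $Q$ of $G$ with a cubic potential $W$. The relations $\partial_bW=0$ express that the $x_i$ commute, and $\Gamma(W)$ is quasi-isomorphic to the Jacobian algebra [Gi, BSW]. Therefore $D(\Lambda)\simeq D(W)$, compatibly with the standard hearts.

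Let $U$ be the three-dimensional irreducible representation of $A_4$, and let $\varepsilon$ be the character of $\mu_3$ such that $V=U\otimes\varepsilon$. The twelve vertices of $Q$ are the $\rho\otimes\varepsilon^j$ with $\rho$ irreducible and $j\in\mathbb Z/3$. Every arrow raises $j$ by one. Set $U_j:=U\otimes\varepsilon^j$.

**Lemma 4.1.** *The full subquiver of $Q$ on $U_0,U_1,U_2$ consists of two arrows $u_j,v_j:U_j\to U_{j+1}$ for each $j\in\mathbb Z/3$. They can be chosen so that the part of $W$ supported on this subquiver is*
$$W'=u_2u_1u_0+v_2v_1v_0 .$$

*Proof.* Let $f_1,f_2,f_3$ be the standard basis of $U$, with indices taken modulo 3. By equivariance for the diagonal matrices in $A_4$, an $A_4$-linear map $V\otimes U\to U$ kills $x_i\otimes f_i$, and sends $x_i\otimes f_j$, for $i\neq j$, to a multiple of the third basis vector. The cyclic permutation leaves two free coefficients.

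So an equivariant action of the $x_i$ on $\bigoplus_jU_j\otimes M_j$ is given by maps $u_j,v_j:M_j\to M_{j+1}$, through
$$x_i(f_i\otimes m)=0,\qquad x_i(f_{i+1}\otimes m)=f_{i+2}\otimes u_jm,\qquad x_i(f_{i+2}\otimes m)=f_{i+1}\otimes v_jm .$$
The commutator $x_1x_2-x_2x_1$ acts by
$$f_1\otimes m\mapsto f_2\otimes v_{j+1}v_jm,\qquad f_2\otimes m\mapsto -f_1\otimes u_{j+1}u_jm,\qquad f_3\otimes m\mapsto 0 .$$
The other commutators follow by cyclic symmetry. The relations on the subquiver are therefore
$$u_{j+1}u_j=v_{j+1}v_j=0,\qquad j\in\mathbb Z/3.\tag{5}$$

Hence the derivatives of $W'$ with respect to $u_2,v_2$ span $\langle u_1u_0,v_1v_0\rangle$, and those with respect to $u_0,v_0$ span $\langle u_2u_1,v_2v_1\rangle$. This forces $W'=\alpha\,u_2u_1u_0+\beta\,v_2v_1v_0$ with $\alpha\beta\neq0$. We rescale $u_2$ and $v_2$ to get $\alpha=\beta=1$. ∎

### 4.2. The twins

We denote by $[u_0,v_0;u_1,v_1]$ the representation of $Q$ that has rank one at $U_0,U_1,U_2$ and is zero elsewhere, with the indicated scalars and with $u_2=v_2=0$. We grade it by placing the vertex $U_j$ in weight $j\in\{0,1,2\}$. By (5), we obtain two modules over the Jacobian algebra:
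$$S:=[1,0;0,1],\qquad S':=[0,1;1,0].$$

**Lemma 4.2.** *The object $S$ is spherical, and $\operatorname{Hom}(S,S')=0$. Moreover, $S$ is stable for some stability condition in $\operatorname{Stab}^\dagger(\Lambda)$.*

*Proof.* The arrows $u_0$ and $v_1$ connect the support of $S$, so $\operatorname{End}(S)=\mathbb C$.

A self-extension of $S$ is a first order deformation of the six scalars $u_j,v_j$ satisfying (5). Since $u_0$ and $v_1$ are invertible, the relations $u_1u_0=u_0u_2=v_1v_0=v_2v_1=0$ give $u_1=u_2=v_0=v_2=0$. Deformations of $u_0$ and $v_1$ are removed by a change of basis. So $\operatorname{Ext}^1(S,S)=0$, and $S$ is spherical by Serre duality.

A morphism $S\to S'$ consists of three scalars $c_0,c_1,c_2$. Compatibility with $u_0$, $v_0$ and $v_1$ gives $c_1=0$, $c_0=0$ and $c_2=0$ respectively.

The non-zero proper submodules of $S$ have supports $\{U_2\}$ and $\{U_1,U_2\}$. So $S$ is stable for every stability condition with heart $\mathcal A$ for which the simples at $U_0,U_1,U_2$ have strictly decreasing phases. ∎

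We now deform the potential. Set
$$a:=\frac{s}{1+s^2}\in\mathbb C[[s]],\qquad W_s:=W-a\,(u_2+v_2)(u_1v_0+v_1u_0).\tag{6}$$
The subquiver of Lemma 4.1 is full. So, on a representation $[u_0,v_0;u_1,v_1]$, all derivatives of $W_s$ vanish automatically except those with respect to $u_2$ and $v_2$. These two give the equations
$$u_1u_0=v_1v_0=a\,(u_1v_0+v_1u_0).$$
They are satisfied over $\mathbb C[[s]]$ by
$$M:=[1,s;s,1],\qquad M':=[s,1;1,s].$$
Thus $M$ and $M'$ are models, with special fibers $S$ and $S'$.

The automorphism $s\mapsto s^{-1}$ of $\mathbb C(s)$ fixes $a$. It extends to an automorphism $\gamma$ of the algebraically closed field $\Omega$, which fixes the coefficients of $W_s$. Rescaling the bases at $U_1$ and $U_2$, we obtain
$$\gamma(M_\Omega)=[1,s^{-1};s^{-1},1]\simeq[s,1;1,s]=M'_\Omega.\tag{7}$$

**Theorem 4.3.** *For $\Lambda=\mathbb C[x_1,x_2,x_3]\rtimes G$, the components $T_S^N(\operatorname{Stab}^\dagger(\Lambda))$, $N\in\mathbb Z$, are pairwise distinct.*

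*Proof.* Let $N\ge1$. The objects $S$ and $S'$ lie in $\mathcal A$, and $\operatorname{Hom}(S,S')=0$, so Lemma 2.2 applies. Since $T_S^{-N}S=S[2N]$, the object $S$ is $\sigma_N$-semistable. Hence
$$\phi^+_{\sigma_N}(S')<\phi^+_{\sigma_N}(S)=\phi^-_{\sigma_N}(S).$$
By (7) and Corollary 3.5, $\sigma_N$ is not in the principal component. ∎

**Remark 4.4.** The proof uses nothing about $(Q,W)$ beyond Lemma 4.1. The conclusion therefore holds for every quiver with cubic potential having a full subquiver as in that lemma.

### 4.3. Exceptional objects on $[\mathbb P^2/A_4]$

*Proof of Theorem 1.3.* Remove from $Q$ the arrows $b$ going from $j=2$ to $j=0$, and impose the relations $\partial_bW=0$ for these arrows. The resulting algebra $B$ is the $A_4$-equivariant Beilinson algebra. It has global dimension two. There is an equivalence $D^b(B)\simeq D^b(\mathcal Z)$ sending the indecomposable projective modules to the bundles $\rho\otimes\mathcal O(j)$ with $0\le j\le2$.

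The representation $S$ is a $B$-module. As in Lemma 4.2, $\operatorname{End}_B(S)=\mathbb C$ and $\operatorname{Ext}^1_B(S,S)=0$. Its support has three vertices, four arrows and two relations, so $\chi_B(S,S)=3-4+2=1$. Hence $S$ is exceptional.

Using the relations $\partial_bW_s$ instead, we obtain a flat deformation $B_a$ of $B$ over the local ring $\mathbb C[a]_{(a)}\subset\mathbb C[[s]]$. Its indecomposable projective modules form a relative exceptional collection, whose mutations commute with base change. So every member of a collection in the orbit under consideration is the special fiber of a perfect complex over $B_a$.

Assume that $S$ is the special fiber of such a complex $P$. Then $\operatorname{RHom}(P\otimes\mathbb C[[s]],M)$ is a perfect complex over $\mathbb C[[s]]$ with special fiber $\operatorname{RHom}_B(S,S)=\mathbb C$. It is thus free of rank one in degree zero. By Nakayama's lemma, a generator is an isomorphism $P\otimes\mathbb C[[s]]\simeq M$.

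Since $\gamma$ fixes $\mathbb C(a)$, we get $M_\Omega\simeq\gamma(M_\Omega)\simeq M'_\Omega$. This is impossible: the isomorphism invariant $v_0/u_0$ equals $s$ for $M_\Omega$ and $s^{-1}$ for $M'_\Omega$. ∎

## 5. Quotients of toric singularities

In this section, we prove Theorem 1.1 for the rings $R_n$. The Galois automorphism is now replaced by the geometric involution
$$h(x,y,t)=(-x,y,t),$$
which commutes with the group $H$ defined in (1).

### 5.1. Construction of the NCCR

The ring $\widetilde R_n=\mathbb C[t,t^nx^{\pm1},ty^{\pm1}]$ defines the toric Gorenstein singularity of the rectangle $P_n=[-n,n]\times[-1,1]$. Along the divisor of a lattice point $(i,j)\in P_n$, the functions $x,y,t$ have orders $i,j,1$.

The automorphisms $g_1$ and $g_2$ are the toric automorphisms given by the two coordinate reflections of $P_n$, composed with elements of the torus. They preserve the volume form $d\log x\wedge d\log y\wedge dt$, so $R_n=\widetilde R_n^H$ is Gorenstein.

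Ishii–Nolla de Celis–Ueda [INU] construct a consistent dimer model with polygon $P_n$ that is symmetric under the two reflections and has a fixed face. Consider the moduli space of representations of dimension vector $(1,\dots,1)$ generated at the corresponding vertex, together with its tautological bundle. By [IU], this gives the following statement, which is all that we use.

**Theorem 5.1** ([INU, IU]). *There is a unimodular triangulation of $P_n$, invariant under the two coordinate reflections, with the following property. The associated toric crepant resolution $X\to\operatorname{Spec}\widetilde R_n$ is projective, and it carries a tilting bundle $\mathcal V$ which is a sum of line bundles whose isomorphism classes are permuted by the reflections.*

The torus fixes every line bundle on $X$ up to isomorphism. So $H$ permutes the summands of $\mathcal V$, and $h$ fixes them. It follows that the induced bundle $\bigoplus_{g\in H}g^\star\mathcal V$ is an $h$-invariant tilting bundle on $[X/H]$. Its endomorphism algebra $\Lambda$ is an NCCR of $R_n$.

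The category $D(\Lambda)$ is identified with that of $H$-equivariant complexes on $X$ supported on the central fiber, and $h^\star$ preserves its heart $\mathcal A$. Since $\mathcal V$ has $8n$ distinct summands, $\mathcal A$ has at least $2n$ simple objects. We thus obtain infinitely many inequivalent categories.

We note that both coordinate axes of $P_n$ are unions of edges of the triangulation. Indeed, an edge crossing an axis at an interior point of the edge meets its mirror image there, so it equals its mirror image. It is then perpendicular to the axis and crosses it at a lattice point, which contradicts unimodularity. In particular, $x$ extends to a morphism $x:X\to\mathbb P^1$.

**Lemma 5.2.** *The autoequivalence $h^\star$ acts trivially on $K(D(\Lambda))$, and it fixes $\operatorname{Stab}^\dagger(\Lambda)$ pointwise.*

*Proof.* We first show that $h$ acts trivially on $H^\bullet(X^g,\mathbb C)^H$ for every $g\in H$. A fixed point of $g$ lies in the torus orbit of a $g$-invariant cone, and every cone lies over a single quadrant of $P_n$.

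- For $g=1$, the automorphism $h$ belongs to the torus, which is connected.
- The fixed locus of $g_1$ lies in the toric open set $\mathbb C^\star_x\times T^\star\mathbb P^1$ of the vertical axis. There $g_1$ inverts $x$ and acts by $-1$ on the cotangent fibers. So $X^{g_1}=\{\pm1\}\times\mathbb P^1$. Both $h$ and $g_2$ exchange the two components, so they act in the same way on cohomology.
- The fixed locus of $g_2$ is preserved by the connected group rescaling $x$, which commutes with $g_2$ and contains $h$.
- The fixed locus of $g_1g_2:(x,y,t)\mapsto(-x^{-1},y^{-1},t)$ lies in $(\mathbb C^\star)^2\times\mathbb C_t$. It consists of the four lines $x=\pm\sqrt{-1}$, $y=\pm1$. The automorphisms $h$ and $g_1$ permute them in the same way.

Let $\mathcal E$ be an equivariant vector bundle and let $E\in D(\Lambda)$. By the Lefschetz–Riemann–Roch theorem [BFQ], the Euler pairing $\chi(\mathcal E,E)$ depends on $\mathcal E$ only through its orbifold Chern character in $\bigoplus_gH^\bullet(X^g,\mathbb C)^H$. So $\chi(h^\star\mathcal E,E)=\chi(\mathcal E,E)$.

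The class of $E$ is determined by its pairings with the summands of the tilting bundle. Hence $h^\star$ is trivial on $K(D(\Lambda))$.

Finally, $h^\star$ fixes $\sigma_0$ and all central charges. By (S1), its fixed locus in $\operatorname{Stab}(\Lambda)$ is open and closed. ∎

### 5.2. The twins

Let $Y\subset X$ be the toric divisor of the point $(0,1)$, which lies in the interior of the top edge of $P_n$. The function $z:=ty^{-1}$ restricts to a proper map $Y\to\mathbb A^1$ with general fiber $\mathbb P^1$. Let $F$ be its scheme-theoretic fiber over $0$. Then $F$ is supported on the central fiber of $X$, and $H^\bullet(F,\mathcal O_F)=\mathbb C$.

The curve $F$ is preserved by $g_1$ and by $h$. It is disjoint from $g_2(F)$, which lies in the divisor of the point $(0,-1)$.

We linearize $L:=x^\star\mathcal O_{\mathbb P^1}(1)$ for $g_1$ by exchanging the two homogeneous coordinates of $\mathbb P^1$. Let $S$ be the $H$-equivariant sheaf induced from the $\langle g_1\rangle$-equivariant sheaf $L|_F$, and let $S':=h^\star S$.

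**Lemma 5.3.** *The object $S$ is spherical, and $\operatorname{Hom}^k(S,S')=0$ for $k\le0$.*

*Proof.* Since $F$ and $g_2(F)$ are disjoint, we have
$$\operatorname{Ext}^\bullet(S,S)=\operatorname{Ext}^\bullet_X(\mathcal O_F,\mathcal O_F)^{g_1}.$$
In particular, $\operatorname{End}(S)=\mathbb C$.

The curve $F$ is the complete intersection of $Y$ and $\{z=0\}$. By adjunction, its normal bundle is $\mathcal O_F(Y)\oplus\mathcal O_F\simeq\omega_F\oplus\mathcal O_F$. We have $H^1(\mathcal O_F)=H^0(\omega_F)=0$. So $\operatorname{Ext}^1_X(\mathcal O_F,\mathcal O_F)$ is one-dimensional, spanned by the normal vector field $\partial_z$. Since $g_1^\star z=-z$, this space has no invariants. Thus $\operatorname{Ext}^1(S,S)=0$, and $S$ is spherical by Serre duality.

The automorphism $h$ lifts to $\mathcal O_{\mathbb P^1}(1)$ as $\operatorname{diag}(1,-1)$, which anticommutes with the exchange of the coordinates. So $h^\star L\simeq L\otimes\operatorname{sgn}$ as $\langle g_1\rangle$-equivariant line bundles. Therefore
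$$\operatorname{Hom}(S,S')=\big(H^0(\mathcal O_F)\otimes\operatorname{sgn}\big)^{g_1}=0 .$$
There are no morphisms of negative degree between sheaves. ∎

**Theorem 5.4.** *For every $n\ge1$ and for the NCCR $\Lambda$ of $R_n$ constructed above, the components $T_S^N(\operatorname{Stab}^\dagger(\Lambda))$, $N\in\mathbb Z$, are pairwise distinct.*

*Proof.* By Lemma 5.2, we have $\phi^+_\sigma(S')=\phi^+_\sigma(S)$ for every $\sigma\in\operatorname{Stab}^\dagger(\Lambda)$, and in particular for $\sigma_0$. By Lemmas 5.3 and 2.2, we have $\phi^+_{\sigma_N}(S')<\phi^+_{\sigma_N}(S)$ for every $N\ge1$. So $\sigma_N\notin\operatorname{Stab}^\dagger(\Lambda)$. ∎

Theorems 4.3 and 5.4 together prove Theorem 1.1.

## References

- [AJS] L. Alonso Tarrío, A. Jeremías López, M. J. Souto Salorio, *Construction of t-structures and equivalences of derived categories*, Trans. Amer. Math. Soc. 355 (2003).
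- [AP] D. Abramovich, A. Polishchuk, *Sheaves of t-structures and valuative criteria for stable complexes*, J. Reine Angew. Math. 590 (2006).
- [BFQ] P. Baum, W. Fulton, G. Quart, *Lefschetz–Riemann–Roch for singular varieties*, Acta Math. 143 (1979).
- [BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001).
- [BLMNPS] A. Bayer, M. Lahoz, E. Macrì, H. Nuer, A. Perry, P. Stellari, *Stability conditions in families*, Publ. Math. IHÉS 133 (2021).
- [BM] A. Bayer, E. Macrì, *The space of stability conditions on the local projective plane*, Duke Math. J. 160 (2011).
- [Bou] P. Bousseau, *Geometric helices on del Pezzo surfaces from tilting*, arXiv:2603.22065.
- [Br1] T. Bridgeland, *Stability conditions on a non-compact Calabi–Yau threefold*, Comm. Math. Phys. 266 (2006).
- [Br2] T. Bridgeland, *Stability conditions on triangulated categories*, Ann. of Math. 166 (2007).
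- [BS] T. Bridgeland, D. Stern, *Helices on del Pezzo surfaces and tilting Calabi–Yau algebras*, Adv. Math. 224 (2010).
- [BSW] R. Bocklandt, T. Schedler, M. Wemyss, *Superpotentials and higher order derivations*, J. Pure Appl. Algebra 214 (2010).
- [CHS] W. Chang, F. Haiden, S. Schroll, *Braid group actions on branched coverings and full exceptional sequences*, arXiv:2301.04398.
- [FLL] Y.-W. Fan, T.-J. Lee, C. Li, *Contractibility of stability spaces of K3 categories I: A convexity criterion*, arXiv:2612.42107.
- [Gi] V. Ginzburg, *Calabi–Yau algebras*, arXiv:math/0612139.
- [HH] W. Hara, Y. Hirano, *Stability conditions on noncommutative crepant resolutions of 3-dimensional isolated singularities*, arXiv:2603.04858.
- [Ik] A. Ikeda, *Mass growth of objects and categorical entropy*, Nagoya Math. J. 244 (2021).
- [INU] A. Ishii, Á. Nolla de Celis, K. Ueda, *Dimer models and group actions*, Math. Z. 306 (2024).
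- [IU] A. Ishii, K. Ueda, *Dimer models and the special McKay correspondence*, Geom. Topol. 19 (2015).
- [IUU] A. Ishii, K. Ueda, H. Uehara, *Stability conditions on $A_n$-singularities*, J. Differential Geom. 84 (2010).
- [Ke] B. Keller, *Deformed Calabi–Yau completions*, with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011).
- [KO] S. Kuleshov, D. Orlov, *Exceptional sheaves on del Pezzo surfaces*, Izv. Ross. Akad. Nauk Ser. Mat. 58 (1994).
- [Ku] A. Kuznetsov, *A simple counterexample to the Jordan–Hölder property for derived categories*, arXiv:1304.0903.
- [La] S. Langton, *Valuative criteria for families of vector bundles on algebraic varieties*, Ann. of Math. 101 (1975).
- [No] A. Nordskova, *Disconnected Stab(X) and infinitely many braid group orbits*, arXiv:2607.25391.
- [NvdB] A. Nordskova, M. Van den Bergh, *NCCRs of cones over del Pezzo surfaces*, arXiv:2604.11319.
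- [Ou] G. Ouchi, *Connected components of spaces of stability conditions on twisted K3 surfaces*, arXiv:2612.44494.
- [OY] G. Ouchi, T. Yoshida, *Disconnectedness of stability manifolds and their geometric loci, and separation of braid orbits of semiorthogonal decompositions*, arXiv:2610.41344.
- [Po] A. Polishchuk, *Constant families of t-structures on derived categories of coherent sheaves*, Mosc. Math. J. 7 (2007).
- [Sh] P. Shimpi, *Simple complexes on a flopped curve*, arXiv:2508.06437.
- [ST] P. Seidel, R. Thomas, *Braid group actions on derived categories of coherent sheaves*, Duke Math. J. 108 (2001).
- [VdB] M. Van den Bergh, *Non-commutative crepant resolutions*, in The Legacy of Niels Henrik Abel, Springer, 2004.
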